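\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title[Sharp embeddings for variable diffusion]{Sharp Sobolev embeddings and hypercontractivity for Kolmogorov equations with variable diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonautonomous second-order elliptic operators, unbounded coefficients, evolution systems of measures, logarithmic Sobolev inequalities, hypercontractivity, semilinear parabolic equations}
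\subjclass[2020]{35K15, 35K58, 47D07, 60H10}

\begin{document}

\begin{abstract}
We determine the optimal Sobolev embedding for the tight evolution system of measures $\{\mu_t\}$ of a dissipative Kolmogorov operator whose diffusion matrix depends on the space variable. Suppose that this matrix is Lipschitz continuous, with eigenvalues in $[\lambda,\Lambda]$, and that the drift is confining of order $|x|^{m-1}$, $m\ge2$. Then $W^{1,2}(\Rd,\mu_t)$ embeds into $L^2(\log L)^\gamma$, where $\gamma=\frac2m\big(m-1-\sqrt{1-\lambda/\Lambda}\,\big)$, and no larger exponent is possible in general. In particular, the logarithmic Sobolev inequality holds if $m\ge2+2\sqrt{1-\lambda/\Lambda}$ and can fail for every smaller $m$. The linear and semilinear evolution operators are nevertheless hypercontractive at every positive time, and we find the optimal short-time order of the gain in the linear case. For $m=2$ the constants are independent of the dimension.
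\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the summability improving properties of the operators
\begin{equation}\label{oper}
(\A(t)\zeta)(x)={\rm Tr}(Q(t,x)D^2\zeta(x))+\langle b(t,x),\nabla\zeta(x)\rangle,\qquad t\in I,\ x\in\Rd,
\end{equation}
where $I$ is $\R$ or an open right halfline and $b$ is unbounded. Under the assumptions of Section \ref{sect-2}, they generate a Markov evolution operator $G(t,s)$ in $C_b(\Rd)$. There is a unique tight family of probability measures $\{\mu_t:t\in I\}$ such that
\begin{equation}\label{inv}
\int_{\Rd}G(t,s)f\,d\mu_t=\int_{\Rd}f\,d\mu_s,\qquad t>s,\ f\in C_b(\Rd)
\end{equation}
(see \cite{KLL}). These measures are rarely explicit, and the classical Sobolev embeddings are false for them. The expected substitute is the logarithmic Sobolev inequality
\begin{equation}\label{LSI}
\int_{\Rd}f^2\log\frac{f^2}{\|f\|^2_{L^2(\mu_t)}}\,d\mu_t\le C\int_{\Rd}|\nabla f|^2d\mu_t,
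\end{equation}
which yields hypercontractivity by the method of Gross \cite{Gross}.

Addona, Angiuli and Lorenzi \cite{AAL} use \eqref{LSI}, and a stronger variant of it, to prove hypercontractivity and supercontractivity for semilinear perturbations of \eqref{oper}. They allow $Q$ to depend on $x$, but have to take both inequalities as hypotheses. The available sufficient conditions \cite{ALL,AL} rely on the estimate $|\nabla G(t,s)f|\le e^{\sigma(t-s)}G(t,s)|\nabla f|$. As explained in \cite{ALL}, this estimate fails for a general $x$-dependent matrix, which is why that paper is restricted to $Q=Q(t)$.

Other approaches meet a similar obstacle. The Bakry--\'Emery criterion \cite{BGL} in the metric $Q^{-1}$ involves $D_tQ$ and $\langle b,\nabla\rangle Q$, which are typically unbounded here. As far as we know, the recent results on \eqref{LSI} for non-explicit measures, such as \cite{HKMR,MRW,MW}, need either additive noise or a curvature bound. For bounded Lipschitz noise and a dissipative drift, Djellout, Guillin and Wu \cite{DGW} proved Talagrand's transportation inequality. Wang \cite{Wang} proved a dimension-free Harnack inequality and deduced hypercontractivity for large times in the autonomous case. These results do not decide whether \eqref{LSI} holds.

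We show that the answer is governed by the ellipticity ratio. Suppose that $\lambda\le Q\le\Lambda$, that $Q$ is Lipschitz continuous in $x$, that the operator is dissipative, and that $\langle b(t,x),x\rangle\lesssim-|x|^m$ at infinity for some $m\ge2$. Set
\begin{equation}\label{exponents}
\theta=1-\sqrt{1-\lambda/\Lambda},\qquad \beta=\frac{2-\theta}{\theta},\qquad \gamma=\frac{2(m-2+\theta)}{m}.
\end{equation}
Our main result (Theorem \ref{thm-emb}) is the embedding
\begin{equation}\label{emb}
\int_{\Rd}f^2\log^{\gamma}\bigg(e+\frac{f^2}{\|f\|^2_{L^2(\mu_t)}}\bigg)d\mu_t\le C\int_{\Rd}(f^2+|\nabla f|^2)\,d\mu_t,\qquad t\in I.
\end{equation}
The exponent $\gamma$ cannot be increased, for any $m$, $\lambda$ and $\Lambda$, even if $d=1$ and the Lipschitz constant of $Q$ is arbitrarily small (Theorem \ref{thm-sharp}). For $\theta=1$ it reduces to the classical exponent $2(m-1)/m$ of the measure $e^{-|x|^m}dx$ (see \cite{Rosen}). Consequently \eqref{LSI} holds throughout this class of operators if and only if
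\begin{equation}\label{threshold}
m\ge 2+2\sqrt{1-\lambda/\Lambda}.
\end{equation}
In particular, dissipativity alone, which suffices when $Q=Q(t)$, does not suffice for any ratio $\Lambda/\lambda>1$.

Hypercontractivity survives the failure of \eqref{LSI}. Theorem \ref{thm-hyper} shows that $G(t,s)$ is a contraction from $L^p(\mu_s)$ to $L^q(\mu_t)$, with $q-p$ of order $(t-s)^\beta$ for short times. The exponent $\beta>1$, which replaces the linear rate of Gross, is again optimal. In Section \ref{sect-5} we transfer this result to the semilinear problems of \cite{AAL}.

Our optimality examples depend on time, and we do not know whether the same exponents are optimal among autonomous operators. The failure of \eqref{LSI}, however, is not caused by time dependence: Theorem \ref{thm-auto} exhibits it for an arbitrarily small autonomous perturbation of the Ornstein--Uhlenbeck operator.

We prove hypercontractivity first, and deduce the embedding from it. The F\"ollmer--Bou\'e--Dupuis representation \cite{BD,Follmer,Lehec} turns entropy into the cost of a control. A nearly optimal control cannot spend too little near the final time, since otherwise it would be cheaper to postpone part of the effort. This gives a reverse H\"older inequality. The use of such inequalities for optimal trajectories is due to Cardaliaguet \cite{Card} and to Cannarsa and Cardaliaguet \cite{CC}, who obtained H\"older estimates for Hamilton--Jacobi equations. Sharp exponents in one-dimensional reverse H\"older inequalities go back to \cite{DS}. Here we need a non-anticipating competitor which loses nothing in the exponent. At displacements of order one, the Lipschitz continuity of $Q$ takes over, and balancing the two regimes produces $\gamma$. The examples in Section \ref{sect-4} contain a thin moving channel of high diffusivity, as does the counterexample to Lipschitz bounds in \cite{Card}. We make their densities explicit by Dupire's device \cite{Dupire} of solving for the diffusion coefficient.

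\subsection*{Notations}
We write $L^p(\mu_t)$ for $L^p(\Rd,\mu_t)$, $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm, and $\|\cdot\|$ for the $L^2$-norm of a random vector. Relative entropy is denoted by ${\rm Ent}(\cdot\,|\,\cdot)$. We put $\varrho=\Lambda/\lambda$, so that $\theta(2-\theta)=1/\varrho$. In Sections \ref{sect-2} and \ref{sect-3}, the positive constants $c$ and $C$ may change from line to line. They depend only on $\lambda,\Lambda,K,\kappa$ in Hypotheses \ref{base} and, if $m>2$, on $m,a_0,a_1$ in Hypothesis \ref{growth}.

\section{Assumptions and preliminary results}\label{sect-2}

Throughout the paper $S=Q^{1/2}$, and the following conditions are in force.

\begin{hyp}\label{base}
\begin{enumerate}[\rm (i)]
\item The entries of $Q$ and $b$ belong to $C^{\alpha/2,1+\alpha}_{\rm loc}(I\times\Rd)$ for some $\alpha\in(0,1)$, and $b(\cdot,0)$ is bounded;
\item $Q(t,x)$ is symmetric, with eigenvalues in $[\lambda,\Lambda]$, where $0<\lambda<\Lambda$;
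\item $\|S(t,x)-S(t,y)\|_{HS}\le K|x-y|$ for all $t,x,y$ and some $K>0$;
\item for some $\kappa>0$ and all $t,x,y$,
\[
\langle b(t,x)-b(t,y),x-y\rangle+\|S(t,x)-S(t,y)\|_{HS}^2\le-\kappa|x-y|^2.
\]
\end{enumerate}
\end{hyp}

\begin{hypo}\label{growth}
Either $m=2$, and nothing more is assumed, or $m>2$ and there are $a_0,a_1>0$ such that ${\rm Tr}\,Q(t,x)+\langle b(t,x),x\rangle\le a_0-a_1|x|^m$ in $I\times\Rd$.
\end{hypo}

The function $1+|x|^2$ is a Lyapunov function. Hence $G(t,s)$ and a tight system $\{\mu_t\}$ exist by \cite{KLL}. Moreover, $G(t,s)$ is given by transition probabilities $p(t,s,x,\cdot)$, and $G(\cdot,s)f$ is continuous in $(s,\infty)\times\Rd$ for every bounded Borel function $f$.

Fix $s\in I$ and $H>0$. A \emph{controlled path} starting from $x$ is a solution of
\begin{equation}\label{sde}
dX_r=[b(s-r,X_r)+g_r]\,dr+\sqrt2\,S(s-r,X_r)\,dB_r,\qquad r\in[-H,0],
\end{equation}
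with $X_{-H}=x$. Here $B$ is a Brownian motion on some filtered probability space, and the control $g$ is progressively measurable, with $\int\|g_r\|^2dr<\infty$. Equation \eqref{sde} has a unique solution, and $\E\sup_r|X_r|^2<\infty$. If $g=0$, the law of $X_0$ is $p(s+H,s,x,\cdot)$. The \emph{cost} of $X$ on $[-h,0]$ and its total cost are
\[
\cE_h(X)=\frac14\,\E\int_{-h}^0|S(s-r,X_r)^{-1}g_r|^2dr,\qquad \cE(X)=\cE_H(X).
\]

Let $Y$ be driven by the same Brownian motion, with control $g^Y$, and put $z(r)=\|X_r-Y_r\|$. It\^o's formula and Hypothesis \ref{base}(iv) give, in the integrated sense,
\begin{equation}\label{diff}
\tfrac12(z^2)'\le-\kappa z^2+\E\langle X-Y,g-g^Y\rangle .
\end{equation}
For $g=g^Y=0$ this yields $|\nabla G(t,s)f|^2\le e^{-2\kappa(t-s)}G(t,s)|\nabla f|^2$ for $f\in C_b^1(\Rd)$. Together with \eqref{inv} and tightness, this estimate shows that
\begin{equation}\label{limit}
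p(t,s,x,\cdot)\to\mu_s\quad\text{weakly as }t\to\infty,
\end{equation}
so the tight system is unique. Inserting the same estimate in the identity
\[
G(t,s)f^2-(G(t,s)f)^2=2\int_s^tG(t,r)|S(r,\cdot)\nabla G(r,s)f|^2dr,
\]
we get the local Poincar\'e inequality
\begin{equation}\label{poinc}
G(t,s)f^2-(G(t,s)f)^2\le2\Lambda\min\{t-s,(2\kappa)^{-1}\}\,G(t,s)|\nabla f|^2 .
\end{equation}

We recall the entropy representation in the form which we need.

\begin{lemm}[see \cite{BD,Follmer,Lehec}]\label{follmer}
\begin{enumerate}[\rm (i)]
\item If $X$ is a controlled path starting from $x$, then ${\rm Ent}({\rm law}(X_0)\,|\,p(s+H,s,x,\cdot))\le\cE(X)$. Hence, for every bounded Borel function $f\ge0$,
\[
\log(G(s+H,s)f)(x)\ge\E\log f(X_0)-\cE(X).
\]
\item Let $X$ solve \eqref{sde} with $g=0$ on the Wiener space $(\Omega,\mathcal F_r,\PP)$. Let $\Phi\ge0$ be a bounded random variable with mean one, and put $\Phi_r=\E[\Phi|\mathcal F_r]$. Under the probability $\Phi\,\PP$, the process $X$ is a controlled path, with some Brownian motion $B$ and control $g=\sqrt2\,Sv$, and
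\[
\log\Phi_r=\int_{-H}^r\langle v,dB\rangle+\frac12\int_{-H}^r|v|^2dr'.
\]
In particular, its cost on $[-H,r]$ is the expectation of $\log\Phi_r$ under $\Phi\,\PP$.
\end{enumerate}
\end{lemm}

Part (i) follows from the corresponding bound on the Wiener space, because $X_0$ is a fixed measurable functional of $B+\int v\,dr$, where $v=S^{-1}g/\sqrt2$. Part (ii) is the martingale representation theorem combined with Girsanov's theorem.

Our competitors follow a fraction $\vartheta$ of the given control and make up the delay by a singular feedback. Such a feedback also appears in the coupling of \cite{Wang}.

\begin{lemm}\label{pursuit}
Let $X$ be a controlled path, $0<h\le H$ and $\vartheta\in[0,1]$. Given a square integrable, $\mathcal F_{-h}$-measurable $Y_{-h}$, let $Y$ solve \eqref{sde} in $[-h,0)$ with the control
\[
g^Y_r=\vartheta g_r+\frac{X_r-Y_r}{|r|}.
\]
Then $g^Y$ is square integrable, $Y$ extends to $r=0$ with $Y_0=X_0$, and
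\begin{equation}\label{gY}
\|g^Y_{-\tau}\|\le\vartheta\|g_{-\tau}\|+\frac{\|X_{-h}-Y_{-h}\|}{h}+(1-\vartheta)\int_\tau^h\|g_{-\sigma}\|\frac{d\sigma}{\sigma},\qquad 0<\tau<h.
\end{equation}
If $\vartheta=1$, then
\begin{equation}\label{catch}
\cE_h(Y)\le2\varrho\,\cE_h(X)+\frac{\|X_{-h}-Y_{-h}\|^2}{2\lambda h}.
\end{equation}
\end{lemm}

\begin{proof}
By \eqref{diff}, $z'\le(1-\vartheta)\|g\|-z/|r|$. Equivalently, $(z/|r|)'\le(1-\vartheta)\|g\|/|r|$, and integration gives \eqref{gY}. By Hardy's inequality, the right-hand side of \eqref{gY} is in $L^2(0,h)$, so $Y$ extends continuously to $r=0$. The Cauchy--Schwarz inequality gives $z(-\tau)=O(\sqrt\tau)$, whence $Y_0=X_0$. Finally, \eqref{catch} follows from \eqref{gY} and the bounds
\[
\frac1{4\Lambda}\int_{-h}^0\|g_r\|^2dr\le\cE_h(X),\qquad \cE_h(Y)\le\frac1{4\lambda}\int_{-h}^0\|g^Y_r\|^2dr.\qedhere
\]
\end{proof}

The next lemma is a version of the Harnack inequality of \cite{Wang}.

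\begin{lemm}\label{harnack}
Let $A$ be a Borel set and $u=G(s+h,s)\one_A$. Then
\[
u(y)\ge u(x)^{2\varrho}\exp\Big(-\frac{|x-y|^2}{2\lambda h}\Big),\qquad x,y\in\Rd.
\]
\end{lemm}

\begin{proof}
We may assume that $u(x)>0$. Lemma \ref{follmer}(ii), with $H=h$ and $\Phi=\one_A(X_0)/u(x)$, provides a path from $x$ which ends in $A$ and costs $-\log u(x)$. Apply \eqref{catch} with $Y_{-h}=y$, and then Lemma \ref{follmer}(i) to $Y$.
\end{proof}

\section{The evolution operator and its summability improving properties}\label{sect-3}

\subsection{The cost near the final time}
For a controlled path $X$ starting from $0$, we define its \emph{defect} by
\[
D=\cE(X)-{\rm Ent}({\rm law}(X_0)\,|\,p(s+H,s,0,\cdot)).
\]
By Lemma \ref{follmer}(i), $D\ge0$, and every controlled path $Y$ starting from $0$ with $Y_0=X_0$ satisfies
\begin{equation}\label{opt}
\cE(Y)\ge\cE(X)-D.
\end{equation}

\begin{prop}\label{key}
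Let $X$ start from $0$. Write $\cE=\cE(X)$ and $\cE_h=\cE_h(X)$.
\begin{enumerate}[\rm (i)]
\item If $0<h\le h'\le H$, then $\cE_{h'}\le C(h'/h)^\beta(\cE_h+D)$, where $C$ depends only on $\varrho$.
\item If $H\ge h_*:=2\varrho/\kappa$, then $\cE\le4\varrho\,\cE_{h_*}+2D$.
\item If $m>2$ and $0<h'\le\min\{1,H\}$, then $\cE\le4\varrho\,\cE_{h'}+2D+C(h')^{-m/(m-2)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Define $a\ge0$ by $\cE_h=\int_0^ha^2d\tau$, so that $\|g_{-\tau}\|\le2\sqrt\Lambda\,a(\tau)$. Put
\[
\bar a(\tau)=\frac1\tau\int_0^\tau a\,d\sigma,\qquad J(h)=\int_0^ha\bar a\,d\tau,\qquad n(h)=\int_0^h\bar a^2d\tau .
\]
Fix $h\le H$. Let $Y=X$ up to time $-h$, and continue $Y$ as in Lemma \ref{pursuit}, with $\vartheta=\theta$. The function $\hat a(\tau)=\int_\tau^ha(\sigma)\sigma^{-1}d\sigma$ satisfies $\int_0^ha\hat a\,d\tau=J(h)$ and $\int_0^h\hat a^2d\tau=2J(h)$, by Fubini's theorem. Therefore \eqref{opt} and \eqref{gY} give
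\[
\cE_h-D\le\varrho\int_0^h(\theta a+(1-\theta)\hat a)^2d\tau=\varrho\big(\theta^2\cE_h+2(1-\theta)J(h)\big).
\]
Since $1/\varrho=\theta(2-\theta)$, this reads
\begin{equation}\label{rh}
\cE_h\le\frac{J(h)}\theta+D_1,\qquad D_1:=\frac{2-\theta}{2(1-\theta)}D.
\end{equation}
By the Cauchy--Schwarz inequality, $J^2\le n\,\cE_h\le n(J/\theta+D_1)$. Distinguishing the cases $J\le n/\theta$ and $n<\theta J$, we obtain
\begin{equation}\label{Jn}
J\le n/\theta+\theta D_1.
\end{equation}
On the other hand, $(\tau\bar a^2)'=2a\bar a-\bar a^2$, and $\tau\bar a(\tau)^2\le\cE_\tau\to0$ as $\tau\to0$. Hence $hn'(h)=2J(h)-n(h)$, and \eqref{Jn} yields
\[
hn'(h)\le\beta n(h)+2\theta D_1 .
\]
Thus $h^{-\beta}(n(h)+2\theta D_1/\beta)$ is nonincreasing. Hardy's inequality gives $n(h)\le4\cE_h$, while \eqref{rh} and \eqref{Jn} give $\cE_{h'}\le\theta^{-2}n(h')+2D_1$. The assertion follows.

(ii) Let $Y$ start from $0$ with zero control up to time $-h'$, and continue it as in Lemma \ref{pursuit}, with $\vartheta=1$. By \eqref{opt} and \eqref{catch},
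\begin{equation}\label{long}
\cE-D\le2\varrho\,\cE_{h'}+\frac{\|X_{-h'}-Y_{-h'}\|^2}{2\lambda h'} .
\end{equation}
From \eqref{diff} we get
\[
\|X_{-h'}-Y_{-h'}\|^2\le\Big(\int_{-H}^{-h'}e^{\kappa(r+h')}\|g_r\|dr\Big)^2\le\frac{2\Lambda}\kappa\,\cE .
\]
For $h'=h_*$, the last term of \eqref{long} is therefore at most $\cE/2$.

(iii) Let $\xi(r)=\|X_r\|$. Hypothesis \ref{growth} and Jensen's inequality give $\frac12(\xi^2)'\le a_0-a_1\xi^m+\xi\|g\|$. Where $\xi^m\ge2a_0/a_1$, it follows that
\[
(\xi^m)'\le m\Big(-\frac{a_1}2\xi^{2m-2}+\xi^{m-1}\|g\|\Big)\le\frac m{2a_1}\|g\|^2 .
\]
So $\|X_{-h'}\|^m\le C(1+\cE)$, and in the same way $\|Y_{-h'}\|\le C$ for the path $Y$ in \eqref{long}. By Young's inequality, the last term of \eqref{long} is at most $\frac12\cE+C(h')^{-m/(m-2)}$.
\end{proof}

\subsection{Hypercontractivity}

\begin{thm}\label{thm-hyper}
There exists $c\in(0,1/3]$, depending only on $\Lambda/\lambda$, with the following properties. Let $1<p\le q<\infty$, $t>s$ and $f\in L^p(\mu_s)$.
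\begin{enumerate}[\rm (i)]
\item If $1-p/q\le c\min\{p-1,1\}\min\{\kappa(t-s),1\}^\beta$, then
\[
\|G(t,s)f\|_{L^q(\mu_t)}\le\|f\|_{L^p(\mu_s)}.
\]
\item If $m>2$, $t-s\le h'\le1$ and $1-p/q\le c\min\{p-1,1\}((t-s)/h')^\beta$, then
\[
\|G(t,s)f\|_{L^q(\mu_t)}\le\exp\Big(C\Big(\frac1p-\frac1q\Big)(h')^{-\frac m{m-2}}\Big)\|f\|_{L^p(\mu_s)}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $h=t-s$ and take $H>\max\{h,h_*,1\}$. By Proposition \ref{key}, every controlled path starting from $0$ satisfies
\begin{equation}\label{master}
\cE\le\delta^{-1}(\cE_h+D)+\Theta .
\end{equation}
Here $\delta=c\min\{\kappa h,1\}^\beta$ and $\Theta=0$ in case (i), while $\delta=c(h/h')^\beta$ and $\Theta=C(h')^{-m/(m-2)}$ in case (ii).

It is enough to consider $f\in C_b(\Rd)$ with positive infimum. Let $u=G(t,s)f$ and $Z=(G(s+H,t)u^q)(0)$. Apply Lemma \ref{follmer}(ii) with
\[
\Phi=Z^{-1}u(X_{-h})^{q-1}f(X_0),\qquad\text{so that}\qquad \Phi_{-h}=Z^{-1}u(X_{-h})^q .
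\]
With expectations under the new probability, we have
\[
\cE-\cE_h=q\,\E\log u(X_{-h})-\log Z,\qquad \cE_h=\E\log f(X_0)-\E\log u(X_{-h}).
\]
The variational formula for the entropy and the definition of $D$ now give
\begin{align*}
\log(G(s+H,s)f^p)(0)&\ge p\,\E\log f(X_0)-(\cE-D)\\
&=\frac pq\log Z+(p-1)\cE_h+D-\Big(1-\frac pq\Big)(\cE-\cE_h)\\
&\ge\frac pq\log Z-\Big(1-\frac pq\Big)\Theta .
\end{align*}
In the last line we used \eqref{master} and $1-p/q\le\delta\min\{p-1,1\}$. Letting $H\to\infty$ and using \eqref{limit}, we obtain both assertions.
\end{proof}

\begin{rmk}
By the evolution law, part (i) can be iterated over intervals of length $1/\kappa$. The admissible $q$ therefore grows exponentially in $t-s$.
\end{rmk}

\begin{coro}\label{small}
There exist $c,L_0>0$ with the following property. If $L\ge L_0$, $\mu_s(F)\le e^{-L}$ and $0<h\le cL^{-(m-2)/m}$, then for some $q\in[2,3]$
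\[
\int_{\Rd}(G(s+h,s)\one_F)^qd\mu_{s+h}\le\mu_s(F)\exp\big(-c\,h^\beta L^{(1+\beta)\gamma/2}\big).
\]
\end{coro}

\begin{proof}
We use Theorem \ref{thm-hyper} with $p=2$ and $1-2/q=\delta$, where $\delta$ and $\Theta$ are as in \eqref{master}. For $m=2$ we use part (i). For $m>2$ we use part (ii) with $h'=C_1L^{-(m-2)/m}$, where $C_1$ is so large that $\Theta\le L/2$. In both cases the integral is at most
\[
\big(\mu_s(F)e^{\delta\Theta}\big)^{1/(1-\delta)}=\mu_s(F)\big(\mu_s(F)e^{\Theta}\big)^{\delta/(1-\delta)}\le\mu_s(F)e^{-\delta L/2}.
\]
It remains to note that $\delta\ge c\,h^\beta L^{\beta(m-2)/m}$ and $1+\beta(m-2)/m=(1+\beta)\gamma/2$.
\end{proof}

\subsection{The Sobolev embedding}
For a nonempty compact set $F$ and $\eta>0$, we put
\[
\varphi_{F,\eta}=\exp\big(-{\rm dist}(\cdot,F)^2/\eta\big).
\]
The next lemma is the only place where the value of $K$ matters. It concerns paths whose displacement is so small that the diffusion matrix is almost constant across it.

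\begin{lemm}\label{gain}
There exist $c_0,c_1,\tau_0>0$ with the following property. If $0<\tau\le\tau_0$ and $(G(s+\tau,s)\one_F)(x)=e^{-c_0/\tau}$, then for every $\eta>0$
\[
(G(s+\tau,s)\varphi_{F,\eta})(x)\ge\exp\Big(c_1\min\Big\{\frac\eta{\tau^2},\frac1\tau\Big\}\Big)(G(s+\tau,s)\one_F)(x).
\]
\end{lemm}

\begin{proof}
We shall take $\tau_0\le c_0$, so that $\cE:=c_0/\tau\ge1$. Apply Lemma \ref{follmer}(ii) with $H=\tau$ and $\Phi=e^{\cE}\one_F(X_0)$. Under the new probability, $X_0\in F$, and the random cost $\mathcal K=\frac12\int|v|^2dr$ satisfies $\mathcal K=\cE-\int\langle v,dB\rangle$. Hence
\[
\E\mathcal K=\cE,\qquad \E\mathcal K^2=\cE^2+2\cE\le3\cE^2 .
\]

For $\varepsilon\in(0,1]$, let $Y$ start from $x$ with control $(1-\varepsilon)g$, and put $Z^*=\sup_r|X_r-Y_r|$. It\^o's formula, Hypotheses \ref{base}(iii)--(iv) and the Burkholder--Davis--Gundy inequality give
\[
\|Z^*\|^2\le2\varepsilon\,\E\Big[Z^*\int_{-\tau}^0|g_r|dr\Big]+CK\sqrt\tau\,\|Z^*\|^2 .
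\]
If $\tau_0$ is small, it follows that $\|Z^*\|^2\le C_1\varepsilon^2\tau\cE=C_1\varepsilon^2c_0$, where $C_1$ is independent of $c_0$.

The operator norm of $S(s-r,Y_r)^{-1}S(s-r,X_r)$ is at most $\min\{\sqrt\varrho,1+KZ^*/\sqrt\lambda\}$. Its square is thus at most $1+CZ^*$. Therefore
\[
\cE(Y)\le(1-\varepsilon)^2\,\E[(1+CZ^*)\mathcal K]\le(1-\varepsilon+C\varepsilon\sqrt{c_0})\,\cE\le(1-\varepsilon/2)\,\cE,
\]
once $c_0$ has been fixed small enough. Since ${\rm dist}(Y_0,F)\le Z^*$, Lemma \ref{follmer}(i) yields
\[
\log(G(s+\tau,s)\varphi_{F,\eta})(x)\ge-\cE+\frac\varepsilon2\,\cE-\frac{C_1\varepsilon^2\tau}\eta\,\cE .
\]
The choice $\varepsilon=\min\{1,\eta/(4C_1\tau)\}$ completes the proof.
\end{proof}

We are ready to prove the embedding.

\begin{thm}\label{thm-emb}
Under Hypotheses $\ref{base}$ and $\ref{growth}$, inequality \eqref{emb} holds for all $t\in I$ and $f\in C_b^1(\Rd)$, with $\gamma$ given by \eqref{exponents}. The constant depends only on $\lambda,\Lambda,K,\kappa$ and, if $m>2$, on $m,a_0,a_1$.
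\end{thm}

\begin{proof}
We prove \eqref{emb} at an arbitrary time $s\in I$, in four steps.

{\em Step 1.} We claim that for every $M\ge1$ there are $C_M$ and $L_M$, independent of $s$, such that
\begin{equation}\label{enlarge}
\int_{\Rd}\varphi_{F,\eta}\,d\mu_s\ge M\mu_s(F),\qquad \eta=C_ML^{-\gamma},
\end{equation}
whenever $L\ge L_M$ and $F$ is compact with $\mu_s(F)\le e^{-L}$.

Put $u(\tau,\cdot)=G(s+\tau,s)\one_F$ and $h=C_2L^{-\gamma/2}$, with $C_2$ to be chosen. Since $\gamma/2>(m-2)/m$, Corollary \ref{small} applies when $L$ is large, and then also $h\le\min\{\tau_0,1\}$. Let $X$ be the uncontrolled diffusion on $[-h,0]$, with $X_{-h}$ distributed as $\mu_{s+h}$. Consider the event
\[
\Omega_1=\{u(h,X_{-h})<e^{-c_0/h}\}.
\]
With $q\le3$ as in Corollary \ref{small}, we have
\begin{align*}
\PP(\{X_0\in F\}\setminus\Omega_1)&=\int_{\{u(h,\cdot)\ge e^{-c_0/h}\}}u(h,\cdot)\,d\mu_{s+h}\le e^{2c_0/h}\int_{\Rd}u(h,\cdot)^qd\mu_{s+h}\\
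&\le\mu_s(F)\exp\Big(\frac{2c_0-cC_2^{1+\beta}}h\Big).
\end{align*}
We fix $C_2$ so that $cC_2^{1+\beta}\ge2c_0+1$. Then
\begin{equation}\label{half}
\PP(\{X_0\in F\}\cap\Omega_1)\ge\mu_s(F)/2 .
\end{equation}

The process $u(|r|,X_r)=\PP(X_0\in F\,|\,\mathcal F_r)$ is a continuous martingale on $[-h,0)$, and it converges almost surely to $\one_F(X_0)$ as $r\to0$. Let $T$ be the first time $r<0$ at which $u(|r|,X_r)\ge e^{-c_0/|r|}$, with $T=0$ if there is none. On $\{X_0\in F\}$ we have $T<0$ almost surely. On $\Omega_2=\Omega_1\cap\{T<0\}$, continuity gives $u(|T|,X_T)=e^{-c_0/|T|}$, so Lemma \ref{gain} applies at $(|T|,X_T)$. Write $M'=\exp(c_1\min\{\eta/h^2,1/h\})$. By optional stopping,
\begin{align*}
\int_{\Rd}\varphi_{F,\eta}\,d\mu_s&\ge\E\big[(G(s+|T|,s)\varphi_{F,\eta})(X_T)\one_{\Omega_2}\big]\\
&\ge M'\,\E\big[u(|T|,X_T)\one_{\Omega_2}\big]=M'\,\PP(\{X_0\in F\}\cap\Omega_1).
\end{align*}
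Since $\eta/h^2=C_M/C_2^2$, we have $M'\ge2M$ if $C_M$ and $L_M$ are large. Now \eqref{enlarge} follows from \eqref{half}.

{\em Step 2.} We show that, for large $L$ and a suitable $h=CL^{-\gamma}$,
\begin{equation}\label{expand}
\int_{\Rd}(G(s+h,s)\one_A)^2d\mu_{s+h}\le\frac34\mu_s(A)\qquad\text{whenever }\mu_s(A)\le e^{-L}.
\end{equation}
Take $M=4^{1+\varrho}$, $\eta=C_M(L/2)^{-\gamma}$ and $h=\eta/(2\lambda)$. Let $u=G(s+h,s)\one_A$, and let $F$ be a nonempty compact subset of $\{u\ge1/2\}$. By \eqref{inv}, $\mu_{s+h}(F)\le2e^{-L}\le e^{-L/2}$. By Lemma \ref{harnack}, $u\ge4^{-\varrho}\varphi_{F,\eta}$. Step 1, applied at time $s+h$, gives
\[
\mu_s(A)=\int_{\Rd}u\,d\mu_{s+h}\ge4\mu_{s+h}(F).
\]
Hence $\mu_{s+h}(u\ge1/2)\le\mu_s(A)/4$. Since $u^2\le\one_{\{u\ge1/2\}}+u/2$, we obtain \eqref{expand}.

{\em Step 3.} We deduce that, for large $L$,
\begin{equation}\label{FK}
L^\gamma\int_{\Rd}f^2d\mu_s\le C\int_{\Rd}|\nabla f|^2d\mu_s\qquad\text{if }f\in C^1_b(\Rd),\ \mu_s(f\ne0)\le e^{-L}.
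\end{equation}
The argument combines those of \cite{LS} and \cite{Ledoux}. Choose a point $x$ with law $\mu_{s+h}$. Given $x$, let $X$ and $X'$ be independent with law $p(s+h,s,x,\cdot)$. Both have unconditional law $\mu_s$, and \eqref{expand} means that $\E|\one_A(X)-\one_A(X')|\ge\mu_s(A)/2$. We integrate this inequality over the sets $A=\{f^2>r\}$, $r>0$, and get
\[
\tfrac12\|f\|^2_{L^2(\mu_s)}\le\E|f(X)^2-f(X')^2|\le2\|f\|_{L^2(\mu_s)}\|f(X)-f(X')\|.
\]
By \eqref{poinc} and \eqref{inv}, $\|f(X)-f(X')\|^2\le4\Lambda h\int|\nabla f|^2d\mu_s$. Since $h=CL^{-\gamma}$, this proves \eqref{FK}.

{\em Step 4.} We conclude by dyadic truncation, as in \cite{BCLS}. Let $\|f\|_{L^2(\mu_s)}=1$. Fix a smooth function $\chi$ with $\chi=0$ in $[0,1]$, $\chi=1$ in $[2,\infty)$ and $0\le\chi'\le2$. The function $2^j\chi(2^{-j}|f|)$ vanishes outside a set of measure at most $4^{-j}$. For $j\ge j_0$, with $j_0$ independent of $f$ and $s$, \eqref{FK} therefore gives
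\[
j^\gamma4^j\mu_s(|f|\ge2^{j+1})\le C\int_{\{2^j<|f|<2^{j+1}\}}|\nabla f|^2d\mu_s .
\]
Summing over $j\ge j_0$ bounds the left-hand side of \eqref{emb} on $\{|f|\ge2^{j_0+1}\}$. The remaining part is bounded by a constant.
\end{proof}

\begin{coro}\label{coro-LSI}
If \eqref{threshold} holds, then \eqref{LSI} holds with a constant independent of $t$. If the inequality in \eqref{threshold} is strict, then for all $\sigma>0$, $t\in I$ and $f\in C^1_b(\Rd)$
\[
\int_{\Rd}f^2\log\frac{f^2}{\|f\|^2_{L^2(\mu_t)}}d\mu_t\le\sigma\int_{\Rd}|\nabla f|^2d\mu_t+C\big(1+\sigma^{-1/(\gamma-1)}\big)\int_{\Rd}f^2d\mu_t .
\]
\end{coro}

\begin{proof}
Condition \eqref{threshold} is equivalent to $\gamma\ge1$. In this case \eqref{emb} gives \eqref{LSI} with the additional term $C\int f^2d\mu_t$. By \eqref{poinc} and \eqref{limit}, $\mu_t$ satisfies the Poincar\'e inequality with constant $\Lambda/\kappa$. These two inequalities together imply \eqref{LSI}, by Rothaus' lemma \cite[Proposition 5.1.3]{BGL}. If $\gamma>1$, combine \eqref{emb} with the inequality $\log r\le\varepsilon\log^\gamma(e+r)+C\varepsilon^{-1/(\gamma-1)}$.
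\end{proof}

After the substitution of $|f|^{p/2}$ for $f$, these are the two inequalities assumed in \cite[Hypotheses 4.3(iv) and 4.7]{AAL}.

\section{Optimality of the exponents}\label{sect-4}

\begin{thm}\label{thm-sharp}
Let $m\ge2$, $0<\lambda<\Lambda$, $K>0$ and $\gamma'>\gamma$. There exists an operator $\A(t)=q(t,x)D^2+b(x)D$ in $\R\times\R$ which satisfies Hypotheses $\ref{base}$ and $\ref{growth}$ with these values of $m,\lambda,\Lambda,K$, and such that \eqref{emb}, with $\gamma'$ in place of $\gamma$, fails for $\mu_0$ with every constant $C$. In particular, if \eqref{threshold} is violated, then \eqref{LSI} can fail.
\end{thm}

\begin{proof}
Choose $\theta_1\in(\theta,1)$ with $2(m-2+\theta_1)/m<\gamma'$. Then $\theta_1(2-\theta_1)>\lambda/\Lambda$. Multiplying the operator by a positive constant only rescales time, so we may assume that
\[
\lambda<1,\qquad\Lambda>\Lambda_1>\frac1{\theta_1(2-\theta_1)}
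\]
for some $\Lambda_1$. For large $N$ we set
\[
\ell=e^{-N},\quad w=N^{-3}\ell,\quad R=N^4e^N,\quad k=R^{m-2},\quad P=\sqrt k\,R=R^{m/2}.
\]
In this proof, constants are independent of $N$.

{\em Step 1.} We first construct a solution of a perturbed heat equation. Let $\Gamma_\tau$ be the centered Gaussian density with variance $2\tau$, and let
\[
M^0(\tau,y)=\int_y^\infty(y'-y)\Gamma_\tau(y')\,dy' .
\]
Then $M^0_\tau=M^0_{yy}=\Gamma_\tau$. The Gaussian tail asymptotics show that, as $P\to\infty$, $P^{-2}\log M^0(\tau,P\xi)\to-\xi^2/(4\tau)$ locally uniformly in $(0,\infty)^2$, together with all derivatives.

Let $T\ge2$ and $0<\delta\le(24T)^{-1}$. We use the coordinates
\[
\tau=\tfrac12+\delta\sigma,\qquad y=P(1+\delta z),\qquad(\sigma,z)\in\mathcal D=[-2T,0]\times[-6T,6T].
\]
Write $M^0=M^0(\frac12,P)\exp(-\delta P^2W^0(\sigma,z))$. As $N\to\infty$, the function $W^0$ converges in $C^\infty(\mathcal D)$ to
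\[
\frac1\delta\Big(\frac{(1+\delta z)^2}{2+4\delta\sigma}-\frac12\Big),
\]
and this limit tends to $z-\sigma$ in $C^1(\mathcal D)$ as $\delta\to0$.

Let $W$ be the function in Lemma \ref{profile}. Let $\chi$ be a smooth cut-off function, equal to $1$ on $[-T,0]\times[-3T,3T]$ and to $0$ near the sides $\sigma=-2T$ and $|z|=6T$, with $|\nabla\chi|\le C/T$. Put
\[
W^1=\chi W+(1-\chi)W^0,\qquad M=M^0(\tfrac12,P)\exp(-\delta P^2W^1),
\]
and extend $M$ by $M^0$ to the rest of $(0,\frac12]\times\R$.

We choose first $T$ large, then $\delta$ small, and then $N$ large. By Lemma \ref{profile}(iii), where $\chi\ne1$ the gradient of $W^1$ is then as close to $(-1,1)$ as we wish. Hence, throughout $\mathcal D$, the ratio $-W^1_\sigma/(W^1_z)^2$ lies in a fixed compact subinterval of $(\lambda,\Lambda)$. Moreover, $W^1_z\ge\ell^{1-\theta_1}$, and $W^1$ satisfies the bounds in Lemma \ref{profile}(ii). A direct computation gives
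\begin{equation}\label{dupire}
M_{yy}=P^2\Big((W^1_z)^2-\frac{W^1_{zz}}{\delta P^2}\Big)M,\qquad
\tilde q:=\frac{M_\tau}{M_{yy}}=\frac{-W^1_\sigma}{(W^1_z)^2-W^1_{zz}/(\delta P^2)} .
\end{equation}
The term containing $W^1_{zz}$ is negligible, because
\begin{equation}\label{negl}
\frac1{P^2wW^1_z}\le\frac1{R^2w\ell}=N^{-5}.
\end{equation}
Thus, for large $N$,
\begin{equation}\label{qbounds}
M_{yy}>0,\qquad\lambda\le\tilde q\le\Lambda,\qquad|\tilde q_z|\le C/w .
\end{equation}
Differentiating $M_\tau=\tilde qM_{yy}$ twice, we see that $\tilde\rho=M_{yy}$ solves $\tilde\rho_\tau=(\tilde q\tilde\rho)_{yy}$. Outside the box described by $\mathcal D$, we have $\tilde\rho=\Gamma_\tau$ and $\tilde q=1$.

{\em Step 2.} We now define the operator. Take large numbers $N_n\to\infty$ such that the corresponding radii satisfy $R_{n+1}\ge10R_n$. Let $a:[0,\infty)\to[1,\infty)$ be smooth and nondecreasing, constant near $0$, comparable to $(1+r)^{m-2}$, and equal to $k_n$ in $[R_n/2,2R_n]$. Put $b(x)=-a(|x|)x$, and let $\rho_0$ be the probability density with $\rho_0'=b\rho_0$. Then $b'\le-1$ and $\rho_0(x)\le Ce^{-c|x|^m}$.

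For $t\ge0$, consider the change of variables
\[
\tau=\tfrac12e^{-2k_nt},\qquad y=\sqrt{k_n}\,e^{-k_nt}x .
\]
The $n$-th box of Step 1 corresponds to a compact subset of $[0,1)\times(R_n/2,2R_n)$. On this set we define
\[
q(t,x)=\tilde q(\tau,y),\qquad\rho(t,x)=\rho_0(x)\,\tilde\rho(\tau,y)/\Gamma_\tau(y).
\]
Elsewhere in $[0,\infty)\times\R$ we put $q=1$ and $\rho=\rho_0$. For $t<0$ we set $q(t,\cdot)=q(0,\cdot)$. By \eqref{qbounds}, $|q_x|\le C/(R_nw_n)=C/N_n$ in the $n$-th box. So Hypotheses \ref{base} and \ref{growth} hold if $N_1$ is large.

In $[R_n/2,2R_n]$ we have $b=-k_nx$, and $\rho_0$ is a multiple of $e^{-k_nx^2/2}$. Hence $\rho$ is a constant multiple of $e^{-k_nt}\tilde\rho(\tau,y)$ there, and the equation for $\tilde\rho$ becomes
\begin{equation}\label{FP}
\rho_t+(q\rho)_{xx}-(b\rho)_x=0,\qquad t\ge0 .
\end{equation}
To identify $\rho$, let $f\in C^1_b(\R)$, $s\ge0$ and $u=G(\cdot,s)f$. Take cut-off functions $\zeta_n$, equal to $1$ in $[-3R_n,3R_n]$ and supported in $[-4R_n,4R_n]$, with uniformly bounded first and second derivatives. By \eqref{FP},
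\[
\frac d{dt}\int_\R\zeta_nu\rho\,dx=-\int_\R(u\A\zeta_n+2q\zeta_n'u_x)\rho\,dx .
\]
The right-hand side tends to $0$ uniformly in $t$, since $u$ and $u_x$ are bounded and $\rho=\rho_0$ on the support of $\zeta_n'$. As $\rho(t,\cdot)=\rho_0$ for $t\ge1$, the measures $\rho(t,\cdot)dx$ are probabilities and satisfy \eqref{inv}. By \eqref{limit}, they coincide with $\mu_t$ for $t\ge0$.

{\em Step 3.} We test the embedding, dropping the index $n$. If $t=0$ and $|x-R|\le1$, then $\sigma=0$ and $|z|\le(\delta R)^{-1}\le w$. By \eqref{dupire}, \eqref{negl} and Lemma \ref{profile}(ii),(iv), at these points
\[
|D_x\log\rho|\le C\sqrt k\,P\,\ell^{1-\theta_1}\le CN^4R^{m-2+\theta_1}.
\]
Since $M^0(\frac12,P)\le CP^{-2}\Gamma_{1/2}(P)$, at the same points we also have
\[
\rho\le C\rho_0(R)e^{3\delta wP^2}\le e^{-cR^m}.
\]
Fix $\zeta\in C_c^\infty((-1,1))$ with $\int\zeta^2dx=1$, and let $f=\rho(0,\cdot)^{-1/2}\zeta(\cdot-R)$. Then $\|f\|_{L^2(\mu_0)}=1$ and
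\[
\int_\R|f'|^2d\mu_0\le CN^8R^{2(m-2+\theta_1)},\qquad\int_\R f^2\log^{\gamma'}(e+f^2)\,d\mu_0\ge cR^{m\gamma'} .
\]
Since $m\gamma'>2(m-2+\theta_1)$ and $N\le\log R$, letting $n\to\infty$ disproves the embedding. For the last assertion take $\gamma'=1$.
\end{proof}

\begin{coro}\label{coro-beta}
In Theorem $\ref{thm-hyper}(i)$, the exponent $\beta$ cannot be replaced by any $\beta'<\beta$, even if $p=2$ and $c$ is allowed to depend on the operator.
\end{coro}

\begin{proof}
We may assume that $\beta'>1$. Put $\gamma'=2/(1+\beta')>\theta$, and consider the operator given by Theorem \ref{thm-sharp} for $m=2$ and this $\gamma'$. If Theorem \ref{thm-hyper}(i) held for it with $\beta'$, then Corollary \ref{small} would hold with $(\beta',\gamma')$ in place of $(\beta,\gamma)$. The proof of Theorem \ref{thm-emb} would then give \eqref{emb} with exponent $\gamma'$, a contradiction.
\end{proof}

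In two dimensions, \eqref{LSI} can be destroyed without any time dependence.

\begin{thm}\label{thm-auto}
For every $\varepsilon\in(0,1/2)$ there exists $q\in C^\infty(\R^2)$, with $|q-1|+|\nabla q|\le\varepsilon$, such that the invariant measure of $q\Delta-\langle x,\nabla\rangle$ does not satisfy \eqref{LSI}. Moreover, $q-1$ and all its derivatives vanish at infinity.
\end{thm}

\begin{proof}
{\em Step 1.} Let $e_1=(1,0)$, $u_0(x)=|x|^2/2$ and $\eta>0$. Consider the open set
\[
\mathcal O=\{(x,p):p\ne0,\ |\langle x,p\rangle|p|^{-2}-1|<\eta\}.
\]
We construct a function $u$ such that $u-u_0$ is smooth and compactly supported in $\{|x-e_1|<1/2\}$, and
\[
(x,\nabla u(x))\in\mathcal O\ \text{ for }x\ne0,\qquad u(e_1)=\tfrac12,\qquad|\nabla u(e_1)|\le\eta .
\]
The circle $\{\langle e_1,p\rangle=|p|^2\}$ passes through $e_1$ and $0$. Choose a compact arc of it which avoids $0$ and joins $e_1$ to a point of norm at most $\eta$. For some $\eta'>0$, the $\eta'$-neighbourhood of the product of $\{e_1\}$ with this arc lies in $\mathcal O$.

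Fix a smooth cut-off function $\chi$, supported in the unit ball and equal to $1$ near $0$. Choose points $p_0=e_1,p_1,\dots,p_J$ along the arc, ending at its other endpoint, and define recursively
\[
u_{j+1}(x)=u_j(x)+\chi\Big(\frac{x-e_1}{r_j}\Big)\langle p_{j+1}-p_j,x-e_1\rangle .
\]
Then $\nabla u_j(e_1)=p_j$, and $|\nabla u_{j+1}-\nabla u_j|\le C|p_{j+1}-p_j|$, with $C$ independent of $r_j$. Take the steps so short that this bound is less than $\eta'/2$. Take $r_j$ so small that $|x-e_1|+|\nabla u_j(x)-p_j|<\eta'/2$ when $|x-e_1|\le r_j$. Then $u=u_J$ has the required properties.

{\em Step 2.} Let $\rho_0(x)=(2\pi)^{-1}e^{-|x|^2/2}$ and $M^0(x)=(2\pi)^{-1}\int_{|x|}^\infty e^{-r^2/2}r^{-1}dr$. For $x\ne0$ we have $\Delta M^0=-\langle x,\nabla M^0\rangle=\rho_0$. In the ball $\{|x-Re_1|<R/2\}$, put
\[
M=M^0\exp\big(-R^2(u-u_0)(x/R)\big),\qquad\rho=\Delta M,\qquad q=-\frac{\langle x,\nabla M\rangle}{\Delta M}.
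\]
In dimension two, $\Delta\langle x,\nabla M\rangle={\rm div}(x\Delta M)$. Hence $\Delta(q\rho)+{\rm div}(x\rho)=0$. As $R\to\infty$, we have $\rho>0$ and
\[
q(Rx)\to\frac{\langle x,\nabla u(x)\rangle}{|\nabla u(x)|^2},\qquad-R^{-2}\log\rho(Rx)\to u(x)
\]
in $C^\infty(\{|x-e_1|\le1/2\})$.

We perform this construction with $\eta=\eta_n=2^{-n-2}\varepsilon$ and with radii $R_{n+1}\ge10R_n$. Outside the balls we put $q=1$ and $\rho=\rho_0$. If the $R_n$ grow fast enough, $q$ has the stated properties. The cut-off argument following \eqref{FP} shows that $\mu=\rho\,dx$ is the invariant measure.

Let $f_n=\rho^{-1/2}\zeta(\cdot-R_ne_1)$, where $\zeta$ is smooth, supported in the unit ball and normalized in $L^2(dx)$. Increasing $R_n$ if necessary, we have $\|f_n\|_{L^2(\mu)}=1$ and
\[
\int_{\R^2}|\nabla f_n|^2d\mu\le\eta_n^2R_n^2,\qquad\int_{\R^2}f_n^2\log f_n^2\,d\mu\ge R_n^2/4 .
\]
This contradicts \eqref{LSI} as $n\to\infty$.
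\end{proof}

By Theorem \ref{thm-hyper}, the corresponding uniformly elliptic semigroup is still hypercontractive at every positive time.

\section{The semilinear problem}\label{sect-5}

We return to the problem studied in \cite{AAL}:
\begin{equation}\label{semi}
D_tu=\A(t)u+\psi(t,x,u,\nabla_xu)\quad\text{in }(s,\infty)\times\Rd,\qquad u(s,\cdot)=f\in C_b(\Rd).
\end{equation}
We assume that, for some $\xi_0,\xi_1,\xi_2\ge0$,
\begin{equation}\label{sign}
u\,\psi(t,x,u,v)\le\xi_0|u|+\xi_1u^2+\xi_2|u||v| .
\end{equation}
Under the regularity conditions on $\psi$ in \cite[Section 4]{AAL}, problem \eqref{semi} has a classical solution $u(t,\cdot)=\mathcal N(t,s)f$ which is bounded on bounded time intervals. The next theorem applies to any such solution. It needs neither \eqref{LSI} nor any growth condition beyond Hypotheses \ref{base}.

\begin{thm}\label{thm-semi}
Let $1<p\le q<\infty$ and $t>s$ satisfy
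\[
1-p/q\le c\min\{\sqrt p-1,1\}\min\{\kappa(t-s),1\}^\beta,
\]
with $c$ as in Theorem $\ref{thm-hyper}$. Put $\omega=\xi_1+\xi_2^2/(4\lambda(\sqrt p-1))$. Then
\[
\|\mathcal N(t,s)f\|_{L^q(\mu_t)}\le e^{\omega(t-s)}\big(\|f\|_{L^p(\mu_s)}+\xi_0(t-s)\big).
\]
\end{thm}

\begin{proof}
Let $r=\sqrt p$, $\varepsilon>0$ and $k=(G(\cdot,s)|f|^r+\varepsilon)^{1/r}$. Then $D_tk-\A k=(r-1)|S\nabla k|^2/k$. By Young's inequality, the function $v=e^{\omega(t-s)}(k+\xi_0(t-s))$ satisfies
\[
D_tv-\A v\ge\xi_0+\xi_1v+\xi_2|\nabla v| .
\]
By \eqref{sign}, where $\bar u=\pm u-v$ is positive it satisfies $D_t\bar u-\A\bar u\le\xi_1\bar u+\xi_2|\nabla\bar u|$. Also, $\bar u\le0$ at time $s$.

For $\phi=1+|x|^2$ and $a$ large, we have $\A\phi+\xi_2|\nabla\phi|<(a-\xi_1)\phi$. Hence $e^{-a(t-s)}\bar u-\phi/n$ cannot have a positive maximum on a bounded time interval. Letting $n\to\infty$ and $\varepsilon\to0$, we obtain
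\[
|\mathcal N(t,s)f|\le e^{\omega(t-s)}\big((G(t,s)|f|^r)^{1/r}+\xi_0(t-s)\big).
\]
It remains to apply Theorem \ref{thm-hyper}(i) to $|f|^r$, with the exponents $p/r$ and $q/r$.
\end{proof}

\appendix
\section{Technical results}

We construct the profile used in Theorem \ref{thm-sharp}.

\begin{lemm}\label{profile}
Let $\theta_1\in(0,1)$, $\Lambda_1>1/(\theta_1(2-\theta_1))$ and $T\ge2$. For large $N$, put $\ell=e^{-N}$ and $w=N^{-3}\ell$. There exists a smooth function $W(\sigma,z)$ on $\mathcal D=[-2T,0]\times[-6T,6T]$ with the following properties, where $C$ is independent of $N$ and $T$:
\begin{enumerate}[\rm (i)]
\item $\ell^{1-\theta_1}\le W_z\le1$ and $1\le-W_\sigma/W_z^2\le\Lambda_1$;
\item $|W_{zz}|\le Cw^{-1}W_z$, $|W_{zzz}|\le Cw^{-2}W_z$ and $|W_{\sigma z}|\le Cw^{-1}W_z^2$;
\item $|W-(z-\sigma)|\le2$, and $|W_z-1|+|W_\sigma+1|\le CT^{-1/2}$ outside $[-T,0]\times[-3T,3T]$;
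\item $W_z(0,z)\le2\ell^{1-\theta_1}$ and $|W(0,z)|\le3w$ for $|z|\le w$.
\end{enumerate}
\end{lemm}

\begin{proof}
{\em Step 1.} Define
\[
\omega(y)=\begin{cases}\min\{1,\ \ell^{1-\theta_1}e^{N^2|y|/\ell}\},&y\le0,\\ \min\{1,\ \max\{\ell,y\}^{1-\theta_1}\},&y\ge0,\end{cases}\qquad V_0(y)=\int_0^y\omega\,dy' .
\]
The function $\omega$ equals $1$ outside $(-\ell/N,1)$ and is nonincreasing in $(-\infty,\ell]$. The function $\omega(y)y^{\theta_1-1}$ is nonincreasing in $(0,\infty)$, and $\log\omega$ has Lipschitz constant at most $N^2/\ell$. Put $V(0,\cdot)=V_0$ and
\[
V(\sigma,z)=\max_{y\in\R}\Big(V_0(y)-\frac{(y-z)^2}{4|\sigma|}\Big),\qquad\sigma<0 .
\]
The function $V$ is Lipschitz continuous. At its points of differentiability, a maximizer $y$ satisfies
\begin{equation}\label{char}
V_z=\omega(y)=\frac{y-z}{2|\sigma|},\qquad V_\sigma=-V_z^2 .
\end{equation}
Completing the square gives
\[
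V-(z-\sigma)=\max_{y\in\R}\Big(V_0(y)-y-\frac{(y-z-2|\sigma|)^2}{4|\sigma|}\Big).
\]
Since $|V_0(y)-y|\le1$, we get $|V-(z-\sigma)|\le1$ and $|V_z-1|\le\sqrt{2/|\sigma|}$. By \eqref{char}, $V_z=1$ if $|z|\ge2|\sigma|+1$.

{\em Step 2.} We claim that, for each $\sigma\le0$, two values of $V_z(\sigma,\cdot)$ at points at distance at most $2w$ have ratio at most $\beta_1+o(1)$. Here $\beta_1=(2-\theta_1)/\theta_1$, and $o(1)$ refers to $N\to\infty$, uniformly in the points and in $\sigma$.

For $\sigma=0$ this follows from the Lipschitz bound on $\log\omega$. Let $\sigma<0$ and $0<z_2-z_1\le2w$. Let $y_1,y_2$ be corresponding maximizers, and put $p_i=\omega(y_i)$. Adding the two maximality inequalities shows that $y_1\le y_2$, and by \eqref{char}
\begin{equation}\label{gap}
y_2-y_1=z_2-z_1+2|\sigma|(p_2-p_1).
\end{equation}
If $y_2-y_1\le w\sqrt N$, then $|\log(p_2/p_1)|\le N^{-1/2}$.

Otherwise, \eqref{gap} gives $p_2>p_1$ and $2|\sigma|p_2\ge w(\sqrt N-2)$. Let $\bar\omega$ be the mean of $\omega$ over $[y_1,y_2]$. Comparing $y_1$ with $y_2$ in the maximum which defines $V(\sigma,z_1)$, we obtain
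\begin{equation}\label{upper}
\bar\omega\le\frac{y_1+y_2-2z_1}{4|\sigma|}=\frac{p_1+p_2}2+\frac{z_2-z_1}{4|\sigma|}\le\frac{p_1+p_2}2+o(1)\,p_2 .
\end{equation}
Since $p_1<p_2\le1$, we must have $y_2>\ell$ and $y_1>-\ell/N$. For $y\le y_2$, the function $\omega(y)$ is at least $p_2(y^+/y_2)^{1-\theta_1}$. This minorant is nondecreasing, so its mean over $[y_1,y_2]$ is at least its mean over $[-\ell/N,y_2]$. Hence
\[
\bar\omega\ge\frac{p_2}{(2-\theta_1)(1+1/N)} .
\]
Together with \eqref{upper}, this gives
\[
\frac{p_1}{p_2}\ge\frac2{2-\theta_1}-1-o(1)=\frac1{\beta_1}-o(1),
\]
which proves the claim.

{\em Step 3.} Let $\overline V$ be the convolution of $V$ in the variable $z$ with a standard mollifier supported in $[-w,w]$. By \eqref{char}, $\overline V_z$ and $-\overline V_\sigma$ are the first and second moments of $V_z$ under this mollifier.

If a random variable $p$ takes values in $[a,\beta'a]$, with $a>0$, then $\E[(p-a)(\beta'a-p)]\ge0$. This implies Kantorovich's inequality $\E p^2\le\frac{(1+\beta')^2}{4\beta'}(\E p)^2$. Step 2 therefore yields
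\[
1\le-\frac{\overline V_\sigma}{\overline V_z^2}\le\frac{(1+\beta_1)^2}{4\beta_1}+o(1)=\frac1{\theta_1(2-\theta_1)}+o(1).
\]
So $\overline V$ satisfies (i). It satisfies (ii) because derivatives can be moved onto the mollifier, and the values of $V_z$ in each window are comparable. Properties (iii) and (iv) follow from Step 1 and the definition of $\omega$.

Finally, the map $\sigma\mapsto V_z(\sigma,\cdot)$ is continuous with values in $L^1_{\rm loc}(\R)$. For $\sigma<0$ this follows from the semiconvexity of $V(\sigma,\cdot)$, and at $\sigma=0$ from \eqref{char}. Thus all the derivatives of $\overline V$ appearing in (i)--(iv) are continuous. A sufficiently fine mollification in $\sigma$, using only earlier times, produces a smooth function $W$ for which (i)--(iv) still hold.
\end{proof}

\end{document}
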